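# A one-supermartingale proof of the particle approximation of the non-conservative SKT system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansaye, Bertolino and Moussa proved that two species of interacting random walks with births and deaths converge to a cross-diffusion system of Shigesada–Kawasaki–Teramoto type, as soon as the number $M$ of sites and the number $N$ of particles per site tend to infinity. Their proof combines a duality lemma, martingale moment inequalities and large deviation estimates. We give a short self-contained proof. We measure the error with the resolvent $(\kappa-\Delta)^{-1}$ for a large constant $\kappa$. The maximum principle then lets the dissipation absorb the quadratic reaction terms, and the theorem follows from the maximal inequality for one supermartingale. The proof needs fewer hypotheses. It also improves the stochastic part of the mean-square error from $e^{\exp(cT)}N^{-1/2}$ to $e^{CT}N^{-1}$, which is the optimal order in $N$.

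## 1. Introduction

### 1.1 The model

Let $\mathbb T=\mathbb R/\mathbb Z$. The species are $i\in\{1,2\}$, and $i'=3-i$ denotes the other species. For $y\in\mathbb R_+^2$ put
$$\Phi_i(y)=y_i\,\mu_i(y_{i'}),\qquad R_i(y)=y_i\,\lambda_i(y),\qquad \lambda_i=b_i-d_i .$$
We consider the following system for $u=(u_1,u_2)$, of the type introduced in [SKT]:
$$\partial_t u=\partial_x^2\,\Phi(u)+R(u)\qquad\text{on }[0,T]\times\mathbb T. \tag{1}$$
Our assumptions are:

- **(A1)** $\mu_i:\mathbb R_+\to[\alpha_i,\infty)$ is $L_i$-Lipschitz, with $\alpha_i>0$.
- **(A2)** $b_i,d_i:\mathbb R_+^2\to\mathbb R_+$ are Lipschitz, and $\lambda_i\le\rho$ for some $\rho\ge0$.
- **(A3)** $T>0$, and $u$ is a continuous distributional solution of (1) with $0\le u_i\le B_i$, where $L_1L_2B_1B_2<\alpha_1\alpha_2$.

The last inequality is the smallness condition of [BMM, BBM]. Since it is strict, we may and do take $L_i,B_i>0$.

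Let $\mathbb T_M=\{j/M:0\le j<M\}\subset\mathbb T$. For a function $f$ on $\mathbb T_M$, let $\pi_Mf$ be its piecewise affine periodic interpolation, and set
$$[f]=\frac1M\sum_{x\in\mathbb T_M}f(x),\qquad \Delta_Mf(x)=M^2\big(f(x+\tfrac1M)+f(x-\tfrac1M)-2f(x)\big).$$
The mass of a pair $f=(f_1,f_2)$ is $m(f)=[f_1+f_2]$.

The particle system is a Markov chain $U(t):\mathbb T_M\to(N^{-1}\mathbb Z_+)^2$, where $NU_i(t,x)$ is the number of particles of species $i$ at $x$. Each such particle

- jumps to each of the two neighbouring sites at rate $M^2\mu_i(U_{i'}(x))$,
- gives birth at $x$ at rate $b_i(U(x))$,
- dies at rate $d_i(U(x))$.

We write $\xi$ for the possible jumps from a state $U$, and $\nu_\xi$ for their rates. Then
$$\sum_\xi\nu_\xi\,\xi=A(U):=\Delta_M\Phi(U)+R(U),\qquad m(A(U))\le\rho\, m(U). \tag{2}$$

For $z:\mathbb T\to\mathbb R^2$ with Fourier coefficients $c_k$, let $\|z\|_{H^{-1}}^2=\sum_k|c_k|^2/(1+k^2)$. The error along the path and the initial error are measured by
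$$|||z|||_T^2=\sup_{t\le T}\|z(t)\|_{H^{-1}}^2+\int_0^T\|z(t)\|_{L^2}^2\,dt,\qquad 
\mathcal E_p=\mathbb E\,\|\pi_MU(0)-u(0)\|_{H^{-1}}^p .$$

### 1.2 Known results

Bansaye, Moussa and Muñoz-Hernández [BMM] proved convergence in the conservative case $b_i=d_i=0$, for affine $\mu_i$ and $N\gg M^2$.

The best known result is due to Bansaye, Bertolino and Moussa [BBM, Theorems 3 and 4]. To my knowledge, theirs is its only proof. In addition to (A1)–(A3), they assume the following.

1. $\mu_i\in C^3$ and $u\in C([0,T];H^2)\cap L^2(0,T;H^3)$.
2. $b_i\le\rho+\alpha d_i$ for some $\alpha<1$. This implies the bound $\lambda_i\le\rho$ in (A2).
3. $\sum_i d_i(y)^2\le C\big(1+\sum_iy_i(1+d_i(y))\big)$, and the same holds with $\lambda_i^-$ in place of $d_i$.
4. For some $p_0>3$ and $K_0>0$,
$$\mathbb P\big(m(U(0))\ge y\big)\le C(My)^{-p_0}\qquad\text{for all }y\ge K_0\text{ and }M,N\ge1. \tag{3}$$

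They conclude that for $2\le p<2p_0/3$ there is a sequence $\delta_M\to0$ such that, for all $M,N\ge 1$,
$$\mathbb E\,|||\pi_MU-u|||_T^p\le Ce^{\exp(cT)}\big(\mathcal E_p+\delta_M+N^{-p/4}\big). \tag{4}$$
Their Theorem 3 states the case $p=2$ with $T/\sqrt N$ as the last term.

### 1.3 What is new

Let $\omega_M=\sup\{|u(t,x)-u(t,y)|:t\le T,\ |x-y|\le1/M\}$. It tends to $0$ by uniform continuity.

**Theorem 1.** *Assume (A1)–(A3). Let $p\ge1$ and $K\ge B_1+B_2$. For all $M,N\ge1$ and every law of $U(0)$,*
$$\mathbb E\,|||\pi_MU-u|||_T^p\le Ce^{CT}\Big(\mathcal E_p+\mathbb E\big(m(U(0))-K\big)_+^{3p/2}+\omega_M^p+M^{-p}+(T/N)^{p/2}\Big).$$
*The constant $C$ depends only on $p$, $K$, $B_1$, $B_2$ and the data in (A1) and (A2).*

**Corollary 2.** *Assume (A1)–(A3) and (3), and let $1\le p<2p_0/3$. Then, with $C$ depending also on the constants in (3),*
$$\mathbb E\,|||\pi_MU-u|||_T^p\le Ce^{CT}\big(\mathcal E_p+\omega_M^p+M^{-p}+(T/N)^{p/2}\big).$$
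*In particular, Theorems 3 and 4 of [BBM] hold.*

*Proof.* Take $K=\max(K_0,B_1+B_2)$ and $q=3p/2<p_0$. By (3),
$$\mathbb E\big(m(U(0))-K\big)_+^{q}\le CM^{-p_0}\int_0^\infty qy^{q-1}(K+y)^{-p_0}\,dy\le CM^{-p}.$$
This gives the estimate. The two statements of [BBM] follow with $\delta_M=\omega_M^p+M^{-p}$, because $T/N\le T/\sqrt N$ and $(T/N)^{p/2}\le e^{pT/2}N^{-p/4}$. ∎

Thus hypotheses 1–3 above are not needed. Under hypothesis 1, $u$ is Lipschitz in $x$, and we obtain the explicit rate $\delta_M=O(M^{-p})$.

### 1.4 The idea

The main obstacle is the reaction term, which is quadratic in the unbounded particle density. In [BBM] it is bounded in absolute value, so the random quantity $\int_0^T[d_i(U)^2]\,dt$ appears in a Grönwall exponent. Controlling that exponent takes a large deviation estimate for time-changed jump processes, a comparison of births with deaths, an iteration in time, and separate moment bounds on the exceptional event.

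We use the sign of the reaction instead. Let $w$ be a discretisation of $u$, and test the equation for $U-w$ against $(\kappa-\Delta_M)^{-1}(U-w)$. The superlinear part of the reaction is negative, so it is harmful only where this test function is negative. Since $U\ge0$, the maximum principle bounds the test function below by $-B_i/\kappa$. For large $\kappa$ the dissipation therefore absorbs the whole reaction term, **at every state of the chain**, and there is no exceptional event.

The proof uses no result from [BBM] or [BMM]. Its only probabilistic tools are Dynkin's formula and the maximal inequality: a nonnegative càdlàg supermartingale $S$ satisfies $\mathbb P(\sup_tS_t>y)\le\mathbb ES_0/y$.

Several ingredients are borrowed. The $H^{-1}$ method for particle systems goes back to Chang and Yau [CY]. Its use for this model under the smallness condition is due to [BMM]. The observation that a displacement has squared $H^{-1}$ size $O(M^{-3}N^{-2})$ is from [BBM], who credit work of Blount as inspiration. Testing a nonlinear diffusion equation against a resolvent is classical; see Brezis and Crandall [BC], who let the parameter tend to $0$. Deducing a fractional moment of a supremum from a weak-type bound is the device behind Lenglart's inequality [L].

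## 2. The norm

For $f,g:\mathbb T_M\to\mathbb R^2$ set
$$\langle f,g\rangle=\sum_{i}a_i[f_ig_i],\qquad a_i=\frac1{L_iB_i},\qquad \|f\|^2=\langle f,f\rangle .$$
For $\kappa\ge1$ define
$$G=(\kappa-\Delta_M)^{-1},\qquad\|f\|_*^2=\langle Gf,f\rangle,$$
where $G$ acts on each component.

The number $\kappa$ will be fixed in Lemma 4 in terms of the data. Constants $C$ may depend on $\kappa$ and on the quantities listed in Theorem 1. They never depend on $M$, $N$, $T$ or the state.

**Lemma 3.** *For every $f:\mathbb T_M\to\mathbb R^2$:*

- **(a)** $\|Gf\|\le\|f\|/\kappa$, $\ \|\Delta_MGf\|\le\|f\|$, *and* $\min Gf_i\ge\kappa^{-1}\min f_i$.
- **(b)** $\|f\|_*\le C[\,|f|\,]$ *and* $|m(f)|\le C\|f\|_*$.
- **(c)** $\|f(\cdot\pm1/M)-f\|_*\le\|f\|/M$.
- **(d)** $\|\pi_Mf\|_{L^2}\le C\|f\|$ *and* $C^{-1}\|f\|_*\le\|\pi_Mf\|_{H^{-1}}\le C\|f\|_*$.

*Proof.* It suffices to treat one component, with weight $1$. Let $I=\mathbb Z\cap(-M/2,M/2]$ and $\hat f(k)=[fe^{-2\pi\mathrm ikx}]$. On the mode $k\in I$, the operator $-\Delta_M$ has eigenvalue
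$$\ell_k=4M^2\sin^2(\pi k/M)\in[16k^2,4\pi^2k^2].$$
Hence
$$\|f\|_*^2=\sum_{k\in I}\frac{|\hat f(k)|^2}{\kappa+\ell_k}.$$

(a) The first two bounds are read off the eigenvalues. At a minimum point $x$ of $Gf$ we have $\kappa Gf(x)=f(x)+\Delta_MGf(x)\ge f(x)$.

(b) Use $|\hat f(k)|\le[\,|f|\,]$ and $\hat f(0)=[f]$.

(c) Taking the difference multiplies $|\hat f(k)|^2$ by $\ell_k/M^2$.

(d) Convexity gives $\|\pi_Mf\|_{L^2}\le\|f\|$. Since $\pi_Mf$ is a sum of hat functions, its $k$-th Fourier coefficient is
$$\hat f(k)\Big(\frac{\sin(\pi k/M)}{\pi k/M}\Big)^2 .$$
For $k\in I$ the last factor lies in $[4/\pi^2,1]$, so the contribution of these modes to $\|\pi_Mf\|_{H^{-1}}^2$ is comparable to $\|f\|_*^2$. The other modes have $|k|\ge M/2$. They contribute at most
$$4M^{-2}\|f\|^2\le4M^{-2}(\kappa+4M^2)\|f\|_*^2\le C\|f\|_*^2. \qquad ∎$$

## 3. The key inequality

Let $U:\mathbb T_M\to\mathbb R_+^2$ and $w:\mathbb T_M\to[0,B_1]\times[0,B_2]$ be arbitrary. Write
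$$Z=U-w,\qquad m=m(U),\qquad\phi=\Phi(U)-\Phi(w),\qquad D=\sum_ia_i\big[\mu_i(U_{i'})Z_i^2\big].$$
The dissipation $D$ satisfies $D\ge\min(\alpha_1,\alpha_2)\|Z\|^2$. Put
$$\theta=\Big(\frac{L_1L_2B_1B_2}{\alpha_1\alpha_2}\Big)^{1/2}<1,\qquad\gamma=\frac{1-\theta}4 .$$

At each site,
$$\phi_i=\mu_i(U_{i'})Z_i+w_i\big(\mu_i(U_{i'})-\mu_i(w_{i'})\big), \tag{5}$$
and the last term has modulus at most $|Z_{i'}|/a_i$. The arithmetic–geometric mean inequality gives $2|Z_1Z_2|\le\theta\sum_ia_i\alpha_iZ_i^2$. Therefore
$$\langle Z,\phi\rangle\ge D-2[\,|Z_1Z_2|\,]\ge4\gamma D. \tag{6}$$
Since $[\mu_i(U_{i'})]\le C(1+m)$, formula (5) and Cauchy–Schwarz also give
$$[\,|\phi|\,]\le C\sqrt{(1+m)D}. \tag{7}$$

**Lemma 4.** *There is $\kappa\ge1$, depending only on $B_1,B_2$ and the data in (A1) and (A2), such that for all $U$ and $w$ as above,*
$$\langle GZ,A(U)-A(w)\rangle\le-2\gamma D+C(1+m)\|Z\|_*^2 .$$

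*Proof. Reaction.* The constants $C_0,C_1,C_2$ in this step do not depend on $\kappa$. At each site,
$$R_i(U)-R_i(w)=Z_i\lambda_i(U)+w_i\big(\lambda_i(U)-\lambda_i(w)\big).$$
Because $w$ is bounded and $\lambda_i$ is Lipschitz, the last term has modulus at most $C_0|Z|$, and $|\lambda_i(U)|\le C_0(1+|Z|)$.

If $Z_i\ge0$, then $Z_i\lambda_i(U)\le\rho|Z|$. If $Z_i<0$, then $|Z_i|\le B_i$, so $|Z_i\lambda_i(U)|\le C_0(1+B_i)|Z|$. Thus only the lower bound is quadratic:
$$-C_1\big(|Z|+|Z|^2\big)\le R_i(U)-R_i(w)\le C_1|Z| .$$

Now $Z_i\ge-B_i$, so $GZ_i\ge-B_i/\kappa$ by Lemma 3(a). Use the upper bound where $GZ_i\ge0$ and the lower bound where $GZ_i<0$. At each site this gives
$$GZ_i\cdot\big(R_i(U)-R_i(w)\big)\le C_1|GZ_i|\,|Z|+\frac{C_1B_i}\kappa|Z|^2 .$$
Average over the sites, sum with the weights $a_i$, and use $\|GZ\|\le\|Z\|/\kappa$:
$$\langle GZ,R(U)-R(w)\rangle\le\frac{C_2}\kappa\|Z\|^2 .$$
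We fix $\kappa\ge1$ with $C_2/\kappa\le\gamma\min(\alpha_1,\alpha_2)$. The right-hand side is then at most $\gamma D$.

*Diffusion.* We have $\Delta_MGZ=\kappa GZ-Z$. By (6), Lemma 3(b), (7) and Young's inequality,
$$\begin{aligned}
\langle GZ,\Delta_M\phi\rangle&=-\langle Z,\phi\rangle+\kappa\langle GZ,\phi\rangle\le-4\gamma D+\kappa\|Z\|_*\|\phi\|_*\\
&\le-4\gamma D+C\|Z\|_*\sqrt{(1+m)D}\le-3\gamma D+C(1+m)\|Z\|_*^2 .
\end{aligned}$$
Adding the two estimates proves the lemma. ∎

## 4. The Lyapunov function

We discretise $u$ by averaging:
$$w=Pu,\qquad Pf(x)=\int_{-1}^1(1-|y|)\,f(x+y/M)\,dy .$$
Two integrations by parts give $P\partial_x^2=\Delta_M$, where $\Delta_M$ acts on functions on $\mathbb T$ by the same difference formula. So (1) implies $\partial_tw=\Delta_M\Phi(u)+PR(u)$. The right-hand side is continuous, so this identity holds pointwise.

We have $0\le w_i\le B_i$ and $|w-u|\le\omega_M$. Also, $\Phi$ and $R$ are Lipschitz on $[0,B_1]\times[0,B_2]$. Restricting $w$ to $\mathbb T_M$ from now on, we get
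$$\partial_tw=A(w)+\Delta_Mf+g,\qquad|f|+|g|\le C\omega_M,\qquad|\pi_Mw-u|\le2\omega_M, \tag{8}$$
with $f=\Phi(u)-\Phi(w)$ and $g=PR(u)-R(w)$.

We use the notation of Section 3 with $w=w(t)$, and define
$$F(t,U)=\|Z\|_*^2+s^3,\qquad s=(m-K)_+ .$$
This function is $C^1$ in $t$ and $C^2$ in $U$. Its derivative in $U$ in the direction $\xi$ is
$$\nabla F\cdot\xi=2\langle GZ,\xi\rangle+3s^2m(\xi).$$

The cubic term is there to absorb the factor $1+m$ in Lemma 4. Precisely, for $U\ge0$,
$$s\le C\|Z\|_*,\qquad(1+m)\|Z\|_*^2\le CF,\qquad(1+m)^3\le C(1+F). \tag{9}$$
The first bound follows from Lemma 3(b), since $m(w)\le K$ gives $s\le|m(Z)|$. The other two are clear if $m\le2K$. If $m>2K$, they follow from $1+m\le Cs$ and $\|Z\|_*\le C[\,|Z|\,]\le C(1+m)$.

**Lemma 5 (drift).** *For all $t\le T$ and $U\ge0$,*
$$\partial_tF+\nabla F\cdot A(U)\le-3\gamma D+C(F+\omega_M^2).$$

*Proof.* By (8), the left-hand side equals
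$$2\langle GZ,A(U)-A(w)\rangle-2\langle GZ,\Delta_Mf+g\rangle+3s^2m(A(U)).$$
By Lemma 4 and (9), the first term is at most $-4\gamma D+CF$. By Lemma 3(a), the second is at most $C\omega_M\|Z\|\le\gamma D+C\omega_M^2$. By (2) and (9), the third is at most $3\rho\,ms^2\le CF$. ∎

**Lemma 6 (jumps).** *Let $t\le T$, let $U$ be a state of the chain, and let $c\ge M^{-2}$. Then, with $F=F(t,U)$,*
$$\sum_\xi\nu_\xi\Big(\big(c+F(t,U+\xi)\big)^p-(c+F)^p\Big)\le p(c+F)^{p-1}\Big(\nabla F\cdot A(U)+\gamma D+CF+\frac CN\Big).$$

*Proof. Size of the noise.* For a displacement, Lemma 3(c) gives $\|\xi\|_*^2\le CM^{-3}N^{-2}$. The total rate of displacements is $2M^3N[\Phi_1(U)+\Phi_2(U)]$, which is at most $CM^3N(1+[\,|\phi|\,])$.

For a birth or a death, Lemma 3(b) gives $\|\xi\|_*^2\le C(MN)^{-2}$. There are $MNm$ particles. Each gives birth or dies at rate at most $C(1+Mm)$, since $U_1(x)+U_2(x)\le Mm$.

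With (7), these bounds give
$$Q:=\sum_\xi\nu_\xi\|\xi\|_*^2\le\frac CN\Big(\sqrt{(1+m)D}+(1+m)^2\Big).$$
By Young's inequality, (9) and $N\ge1$, for every $\eta>0$,
$$(1+m)Q\le\eta D+\frac{C_\eta}N(1+m)^3\le\eta D+C_\eta'\Big(F+\frac1N\Big). \tag{10}$$

*Taylor expansion.* Fix a jump $\xi$. For $\sigma\in[0,1]$ set
$$s_\sigma=(m+\sigma m(\xi)-K)_+,\qquad \psi(\sigma)=c+F(t,U+\sigma\xi)=c+\|Z+\sigma\xi\|_*^2+s_\sigma^3 .$$
We have $|m(\xi)|\le C\|\xi\|_*\le C/M$. Hence $s_\sigma\le s+C/M\le C(1+m)$, and
$$\psi(\sigma)\le c+4F+CM^{-2}\le C\psi(0).$$
Differentiating gives
$$\psi'^2\le C\big(\|Z+\sigma\xi\|_*^2+s_\sigma^4\big)\|\xi\|_*^2\le C(1+m)\,\psi\,\|\xi\|_*^2,$$
$$\psi''=2\|\xi\|_*^2+6s_\sigma m(\xi)^2\le C(1+m)\|\xi\|_*^2 .$$
Since $p\ge1$, it follows that
$$(\psi^p)''=p\psi^{p-1}\psi''+p(p-1)\psi^{p-2}\psi'^2\le C\psi(0)^{p-1}(1+m)\|\xi\|_*^2 .$$
By Taylor's formula,
$$\psi(1)^p-\psi(0)^p\le p\,\psi(0)^{p-1}\big(\nabla F\cdot\xi+C_3(1+m)\|\xi\|_*^2\big).$$
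Multiply by $\nu_\xi$ and sum over $\xi$. The lemma follows from (2) and from (10) with $\eta=\gamma/C_3$. ∎

## 5. Proof of Theorem 1

By conditioning, we may assume that $U(0)$ is deterministic.

Let $\tau_n=\inf\{t:m(U(t))\ge n\}$. The chain stopped at $\tau_n$ has finitely many states, so Dynkin's formula applies to it. By (2), it gives $n\,\mathbb P(\tau_n\le t)\le e^{\rho t}m(U(0))$. Hence $\tau_n\to\infty$ almost surely, and the chain does not explode.

Define
$$Y_t=\varepsilon+\gamma\int_0^tD(r,U(r))\,dr+F(t,U(t)),\qquad\varepsilon=\omega_M^2+\frac1{M^2}+\frac TN .$$
Between jumps, $Y^p$ has derivative $pY^{p-1}(\gamma D+\partial_tF)$. The compensator of its jumps is bounded by Lemma 6, applied with $c=\varepsilon+\gamma\int_0^tD$. Adding the two and using Lemma 5, the drift of $Y^p$ is at most
$$\begin{aligned}
pY^{p-1}\Big(\partial_tF+\nabla F\cdot A(U)+2\gamma D+CF+\frac CN\Big)
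&\le CY^{p-1}\Big(F+\omega_M^2+\frac1N\Big)\\
&\le\beta\,Y^p ,
\end{aligned}$$
where $\beta=C(1+1/T)$. The last step uses $F+\omega_M^2\le Y$ and $1/N\le Y/T$.

Thus $e^{-\beta t}Y_t^p$, stopped at $\tau_n$, is a nonnegative supermartingale on $[0,T]$. Apply the maximal inequality and let $n\to\infty$:
$$\mathbb P\Big(\sup_{t\le T}Y_t^{p/2}>y\,Y_0^{p/2}\Big)\le\min\big(1,\,e^{\beta T}y^{-2}\big)\qquad(y>0).$$
Integrating in $y$ and using $\beta T=C(1+T)$ yields
$$\mathbb E\sup_{t\le T}Y_t^{p/2}\le2e^{\beta T/2}\,Y_0^{p/2}\le Ce^{CT}\,Y_0^{p/2}. \tag{11}$$

Finally, $\pi_MU-u=\pi_MZ+(\pi_Mw-u)$. So Lemma 3(d) and (8) give
$$|||\pi_MU-u|||_T^2\le C(1+T)\sup_{t\le T}Y_t$$
and
$$Y_0\le C\|\pi_MU(0)-u(0)\|_{H^{-1}}^2+\big(m(U(0))-K\big)_+^3+C\varepsilon .$$
Combining these two bounds with (11) proves Theorem 1. ∎

## 6. Complements

Nothing in this section is needed above. We show that the order in $N$ is optimal, and that the two deterministic estimates of [BBM] follow from the same inequalities.

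### 6.1 The order $1/N$ is optimal

Take $\mu_i\equiv1$, $b_i=d_i=0$, $u\equiv(1,1)$ and $U(0)\equiv(1,1)$, with $L_i=1/2$, $B_i=1$, $K=2$ and $p=2$. As $M\to\infty$, only the term $T/N$ remains in Theorem 1.

The particles are independent walks with a symmetric transition kernel $q_t$. So $\mathbb EU_i(t,x)=1$ and
$$\operatorname{Cov}\big(U_i(t,x),U_i(t,y)\big)=\frac{\mathbf 1_{x=y}-q_{2t}(x,y)}N .$$
For $t>0$ we have $q_{2t}\le M^{-1}\sum_{k\in\mathbb Z}e^{-32k^2t}$, which tends to $0$. An affine function with endpoint values $a$ and $b$ has mean square $(a^2+ab+b^2)/3$. Hence $\mathbb E\|\pi_MU_i(t)-1\|_{L^2}^2\to2/(3N)$. By Fatou's lemma,
$$\liminf_{M\to\infty}\mathbb E\,|||\pi_MU-u|||_T^2\ge\frac{4T}{3N}.$$

### 6.2 The semi-discrete system

Let $U$ solve $\dot U=A(U)$ with $U(0)\ge0$. It stays nonnegative, because $A_i(U)(x)\ge0$ whenever $U\ge0$ and $U_i(x)=0$. It is global, because $\dot m\le\rho m$.

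Choose $K\ge\max(B_1+B_2,m(U(0)))$, so that $s=0$ at time $0$. Lemma 5 reads $\frac d{dt}F+3\gamma D\le C(F+\omega_M^2)$. Grönwall's lemma, Lemma 3(d) and (8) give
$$|||\pi_MU-u|||_T^2\le Ce^{CT}\big(\|\pi_MU(0)-u(0)\|_{H^{-1}}^2+\omega_M^2\big).$$
This is the estimate of [BBM, Theorem 2]. Their hypothesis is printed as $\lambda_1+\lambda_2\le\rho_0$. As in their proof, we use an upper bound on each $\lambda_i$.

### 6.3 Stability of the equation in any dimension

Assume (A1), and let $R$ now be any Lipschitz map. Let $u$ and $\bar u$ be bounded nonnegative weak solutions of $\partial_tu=\Delta\Phi(u)+R(u)$ on $[0,T]\times\mathbb T^d$, with $u$ obeying the bounds in (A3).

Put $z=\bar u-u$, $\phi=\Phi(\bar u)-\Phi(u)$ and $h=R(\bar u)-R(u)$. Define the norms of Section 2 with integrals in place of averages and with $G=(1-\Delta)^{-1}$. By (5), $|\phi|+|h|\le C|z|$, where $C$ now depends also on $\sup\mu_i(\bar u_{i'})$. The proof of (6) is pointwise, so (6) still holds.

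Each Fourier coefficient of $z$ is absolutely continuous in time. Summing over the modes, which is allowed since $z,\phi,h\in L^2$, gives
$$\frac12\frac d{dt}\|z\|_*^2=-\langle z,\phi\rangle+\langle Gz,\phi+h\rangle\le-4\gamma\min(\alpha_1,\alpha_2)\|z\|^2+C\|z\|_*\|z\| .$$
Young's inequality and Grönwall's lemma yield $|||z|||_T^2\le Ce^{CT}\|z(0)\|_{H^{-1}}^2$. This is the estimate of [BBM, Theorem 1].
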